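\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Feix--Kaledin construction for arbitrary complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Feix--Kaledin construction and its quaternionic generalization start from a connection, or a c-projective structure, with curvature of type $(1,1)$. We prove that every complex manifold carries such data, and that its cotangent bundle is hypercomplex near the zero section. More generally, we show that only topology can prevent a complex submanifold from being totally complex in a hypercomplex neighbourhood, and we give the quaternionic analogue. We then determine which compact complex manifolds, with which normal bundles, are maximal totally complex submanifolds of manifolds with holonomy in $SL(n,\HH)$. For the cotangent bundle, the condition is that some Dolbeault $(1,1)$-class has non-zero top power.
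\end{abstract}
\maketitle

\section{Introduction}

Let $(S,I)$ be a complex manifold. A torsion-free connection $\nabla$ with $\nabla I=0$ is called {\it K\"ahlerian} if its curvature has type $(1,1)$ (see \cite{K1,Joy}). A {\it hypercomplex structure} on a $4n$-manifold is a triple of anti-commuting complex structures $I,J,K=IJ$. It is preserved by a unique torsion-free connection, the Obata connection, whose holonomy lies in $GL(n,\HH)$. The quaternionic counterpart of the Calabi--Yau condition is that the holonomy lies in $SL(n,\HH)$, that is, that there is a parallel holomorphic volume form. An $I$-complex submanifold $S$ is {\it totally complex} if $J(TS)\cap TS=0$, and it is then {\it maximal} if $\dim_\C S=n$. A circle action is {\it rotating} if it fixes $I$ and rotates $J$ and $K$.

B.~Feix \cite{F1} and D.~Kaledin \cite{K1,K2} showed that the cotangent bundle of a real-analytic K\"ahler manifold is hyperk\"ahler near the zero section. They also showed that a real-analytic K\"ahlerian connection on $S$ produces a hypercomplex manifold with a rotating circle action fixing $S$ (\cite{F2,K1}, see also \cite{Bie}). A.~Bor\'owka and D.~Calderbank \cite{BC} extended this to quaternionic manifolds, starting from a c-projective structure with curvature of type $(1,1)$. A.~Bor\'owka and H.~Winther \cite{BW} studied how symmetries pass through the construction. Recent work on compatible complex structures and on fixed point sets includes \cite{Bo,Has}.

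These constructions take the structure on $S$ as given, which leaves open the question of which complex manifolds they apply to. The familiar examples are pseudo-K\"ahler, flat or highly symmetric, and we know of no earlier general existence result. Our answer is as follows.

\begin{theorem}\label{main}
Let $S$ be any complex manifold, of complex dimension $n$.
\begin{enumerate}
\item[(a)] $S$ admits a real-analytic K\"ahlerian connection. For $n>1$ it therefore admits a real-analytic c-projective structure with curvature of type $(1,1)$.
\item[(b)] Near the zero section, the standard complex structure of $T^*S$ extends to a hypercomplex structure for which $S$ is totally complex and the scalar circle action is rotating.
\item[(c)] Let $S$ be compact and connected. The structure in (b) can be chosen with holonomy in $SL(n,\HH)$ if and only if $\int_S a^n\neq0$ for some $a\in H^{1,1}_{\db}(S)$.
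\end{enumerate}
\end{theorem}

Part (b) is an instance of a general flexibility result. Theorems \ref{hc} and \ref{quat} show that the obstructions to making a given neighbourhood of a complex submanifold hypercomplex, or part of a twistor space, with the submanifold totally complex, are purely topological. No symmetry is assumed. Below the maximal dimension this remains true for holonomy in $SL(n,\HH)$. In the maximal dimension, Theorem \ref{sl} shows that for compact $S$ with a given normal bundle there is exactly one further obstruction.

Two observations lie behind the proofs. First, the twistor gluing of \cite{F2,BC} needs only a section $u$ of a holomorphic bundle with $\db u$ injective. Such sections are provided by M.~Gromov's convex integration. Secondly, the holonomy reduces to $SL(n,\HH)$ when $\det\db u$ has constant phase, so that the graph of $u$ is special totally real in the sense of J.~Lotay and T.~Pacini \cite{LP}. This is a fully nonlinear equation for a section, and solving it is the main part of the work. We move its error into small polydiscs by a duality argument of Runge type. There we make the error real and small by means of a rapid spiral. The spiral is in the spirit of J.~Nash \cite{Nash}, but has large amplitude.

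Section \ref{back} collects the results that we quote. Section \ref{example} relates K\"ahlerian connections to $\db$-closed forms and looks at curves. In Section \ref{germs} we construct the twistor spaces and prove (a) and (b). In Section \ref{volume} we prove (c), and we finish with examples and open questions.

\section{Background}\label{back}

We identify the tangent bundle of a complex manifold with its $(1,0)$ part. A quaternionic $4$-manifold means a self-dual conformal manifold.

\subsection{Twistor spaces}\label{tw}
We use the inverse twistor construction in its local form (\cite{HKLR,PP}, \cite[Section 1.3]{BC}). Let $Z$ be a complex manifold of dimension $2n+1$ with an anti-holomorphic involution $\sigma$. Let $C\subset Z$ be an invariant smooth rational curve without fixed points, with normal bundle $\mathcal O(1)^{2n}$. Then a neighbourhood of $C$ is the twistor space of a quaternionic $4n$-manifold $M$. Tangent vectors to $M$ at $C$ are the real sections of the normal bundle. Evaluation at a point of $C$ is linear for the complex structure which that point represents.

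Suppose also that $\zeta:Z\to\C P^1$ is holomorphic, is an isomorphism on $C$, and takes $\sigma$ to the antipodal map. Then $M$ is hypercomplex and $(M,I)=\zeta^{-1}(0)$. The bundle $K_{Z/\C P^1}(2n)$ is the pull-back of $\Lambda^{2n,0}_IM$, with the holomorphic structure given by the Obata connection. A holomorphic section of it is constant on twistor lines, so it is the pull-back of a form on $M$. This form is parallel in the $(0,1)$ directions of every complex structure in the twistor sphere, and hence parallel.

\subsection{Real-analytic maps}\label{an}
By H.~Grauert's embedding theorem \cite{Gra}, real-analytic sections of a real-analytic fibre bundle are dense in the strong $C^1$ topology.

The same theorem provides an exponential map on any complex manifold $Z$. Take a closed real-analytic embedding $\iota:Z\to\R^m$. Extend a real-analytic retraction of a tubular neighbourhood to a holomorphic map $R$ from a neighbourhood of $\iota(Z)$ in $\C^m$ to $Z$. For small $v\in T_xZ$ put
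\[
\exp_x(v)=R\big(\iota(x)+\tfrac12(d\iota(v)-i\,d\iota(Iv))\big).
\]
This map is real-analytic, is holomorphic in $v$, and has derivative the identity at $v=0$.

\subsection{Convex integration}
Let $\mathcal P\to S$ be a holomorphic fibre bundle with vertical tangent bundle $T^v$. The anti-linear part of the differential of a section $s$ is a complex-linear map $\db s:\overline{TS}\to s^*T^v$. The next lemma is Gromov's argument for totally real immersions, applied to sections.

\begin{lemma}\label{gromov}
Let $s_0$ be a continuous section and $\omega_0:\overline{TS}\to s_0^*T^v$ an injective bundle map. Then $(s_0,\omega_0)$ is homotopic through such pairs to $(s,\db s)$ for a real-analytic section $s$.
\end{lemma}
\begin{proof}
An open first order relation is {\it ample} if, in each affine space of $1$-jets with a fixed restriction to a real hyperplane, every component of the relation has the whole space as its convex hull. Any formal solution of an open ample relation is homotopic to a genuine one (\cite[2.4.3]{Gro}, \cite[Chapter 18]{EM}).

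Fix a hyperplane $H\subset T_xS$ and choose $v\notin H$ with $Iv\in H$. The restriction of a $1$-jet to $H$ determines $\db s$ on $H\cap IH$, and the remaining freedom is parametrized affinely by $\db s(v)\in T^v$. The set where $\db s$ is injective is therefore empty or the complement of a proper complex subspace. Such a complement is connected and has full convex hull, so the relation is ample. We finish by real-analytic approximation.
\end{proof}

\subsection{Unique continuation}\label{uc}
Call a complex vector field {\it bracket generating} if its real and imaginary parts, together with their iterated brackets, span every tangent space. Let $L$ be a smooth nowhere zero complex vector field on a connected $m$-manifold. Suppose that it locally has $m-1$ first integrals with $\C$-independent differentials. Then the support of any distribution $h$ with $Lh=0$ is a union of orbits of $\re L$ and $\im L$ (\cite[Section II.3]{Tr}, \cite[Chapter III]{BCH}). If $L$ is bracket generating there is only one orbit. In that case a solution which vanishes on a non-empty open set is zero.

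\section{A motivating example}\label{example}

Let $N$ be a holomorphic bundle of rank $n=\dim_\C S$. A form $\omega\in\Omega^{0,1}(N)$ is {\it invertible} if it is an isomorphism $\overline{TS}\to N$. For example, a K\"ahler form is invertible and $\db$-closed, with $N=T^*S$. These two properties already determine the Levi-Civita connection.

\begin{proposition}\label{conn}
An invertible $\db$-closed form $\omega$ determines a K\"ahlerian connection, which is real-analytic if $\omega$ is.
\end{proposition}
\begin{proof}
In a local holomorphic frame write $\omega=(\db\Phi_1,\dots,\db\Phi_n)$, and let $Y_1,\dots,Y_n$ be the dual $(0,1)$ vector fields. Their brackets are of type $(0,1)$ and annihilate every $\Phi_j$, so they commute. Declare the fields $Y_j$ and $\partial/\partial z_j$ to be parallel in all $(0,1)$ directions. Both frames have holomorphic transition matrices, so this is well defined, and it determines a real connection with $\nabla I=0$. The torsion vanishes on the pairs $(Y_i,Y_j)$ and $(\partial/\partial z_i,\partial/\partial\bar z_j)$, and hence vanishes. The $(0,2)$ part of the curvature kills both frames, and the $(2,0)$ part is its conjugate.
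\end{proof}

Now let $S$ be an elliptic curve and $\omega=f\,d\bar z\otimes dz$. Any nowhere zero complex function $f$ is allowed, and the Christoffel symbols are $\partial_{\bar z}\log f$ and its conjugate. Positive $f$ give K\"ahler metrics. If $f$ is a non-trivial character, then $\omega$ is invertible and exact. So invertibility does not force the Dolbeault class to be non-zero, whereas constant phase does. This is the difference between parts (b) and (c) of Theorem \ref{main}.

\section{Totally complex submanifolds}\label{germs}

\subsection{Constructing the twistor space}
Let $Z$ be a complex manifold of dimension $2n+1$ and $S\subset Z$ a closed complex submanifold of dimension $k=n-l$, where $l\ge0$.

\begin{definition}
Let $\ell$ be a Hermitian line bundle. A complex vector bundle $E$ is $\ell$-quaternionic if it carries anti-linear maps $J_v$, depending complex-linearly on $v\in\ell$, with $J_v^2=-|v|^2$.

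Gluing data along $S$ consist of real-analytic subbundles $\ell,E\subset TZ|_S$ of ranks $1$ and $2l$, with a real-analytic $\ell$-quaternionic structure on $E$, such that
\begin{equation}\label{frame}
TZ|_S=TS\oplus\db u(\overline{TS})\oplus E\oplus\ell
\end{equation}
for each local unit section $u$ of $\ell$.
\end{definition}

By polar decomposition, $\ell$-quaternionic structures correspond up to homotopy to non-degenerate forms $\Lambda^2E\to\ell$. On real-analytic bundles, a continuous structure is therefore homotopic to a real-analytic one.

\begin{proposition}\label{glue}
Given gluing data, a neighbourhood of $S$ in $Z$ is an open subset of the twistor space of a quaternionic manifold $M$. The twistor projection embeds $S$ in $M$. At $p\in S$, the tangent space of the image is complex for the structure represented by $p$, and totally real for the structures that anti-commute with it.
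\end{proposition}
In this situation we call $S$ the {\it lift of a totally complex submanifold}.
\begin{proof}
Near $p\in S$ choose holomorphic coordinates $z$ on $S$, a real-analytic unit section $u$ of $\ell$, and a real-analytic frame $e_1,\dots,e_{2l}$ of $E$ with $e_{2j}=J_ue_{2j-1}$. In this frame $J_uy=\epsilon\bar y$ for the standard real symplectic matrix $\epsilon$. Replacing $\bar z$ by an independent variable $w$, extend the map
\[
(z,y,\zeta)\longmapsto\exp_z\Big(\zeta u+\sum y_je_j\Big)
\]
to a holomorphic map $\phi(z,w,y,\zeta)$ into $Z$. Note that $\phi(z,w,0,0)=z$.

Along the curve $c(\zeta)=(p,\bar p,0,\zeta)$, the vectors
\[
\partial_z\phi,\quad\zeta^{-1}\partial_w\phi,\quad\partial_y\phi,\quad\partial_\zeta\phi
\]
are holomorphic at $\zeta=0$. Their values there are $\partial_z$, $\partial u/\partial\bar z$, $e$ and $u$, which form a basis by \eqref{frame}. Thus, for small $\delta$, the map $\phi\circ c$ embeds the disc $|\zeta|\le2\delta$, and $\phi$ is a biholomorphism near $c(\{\delta\le|\zeta|\le2\delta\})$.

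On $\{\zeta\ne0\}$ define an anti-holomorphic involution by
\begin{equation}\label{sigma}
\sigma(z,w,y,\zeta)=(\bar w,\ \bar z,\ \epsilon\bar y/\bar\zeta,\ -1/\bar\zeta).
\end{equation}
Take the germ of $(z,w,y,\zeta)$-space along $c(\{\delta\le|\zeta|\le1/\delta\})$. Attach the germ of $Z$ along the disc by $\phi$, and attach its conjugate by $\phi\circ\sigma$. We obtain a germ $Z_p$ of a complex manifold along a rational curve $C_p$. The involution $\sigma$ extends to $Z_p$ and is antipodal on $C_p$.

The normal bundle of $C_p$ has the frame $(\partial_z,\zeta^{-1}\partial_w,\partial_y)$ over $\C$. Applying $\sigma$, we see that it has the frame $(\zeta\partial_z,\partial_w,\zeta\partial_y)$ at infinity. Hence it is $\mathcal O(1)^{2n}$, and $Z_p$ is the twistor space of a quaternionic germ $M_p$.

The curves $C_q$, for $q\in S$ near $p$, are real twistor lines in $Z_p$. So $v\in T_pS$ projects to the normal field $\sum(v_i\partial_{z_i}+\bar v_i\partial_{w_i})$. These fields evaluate injectively onto a complex subspace at $\zeta=0$, and onto a totally real subspace at each $\zeta\in\C^*$. This proves the assertion about tangent spaces.

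It remains to patch the germs. Over $w=\bar z$, the involution \eqref{sigma} is the map $(v,e)\mapsto(-v,J_ve)/|v|^2$ on $\ell\oplus E$, which involves no choices. By the identity theorem, complexified changes of coordinates and frames intertwine both $\sigma$ and $\phi$. Thus $Z_p$ is canonical, and for $q$ near $p$ its germ along $C_q$ is $Z_q$.

Choose a real-analytic submanifold $M\subset Z$ containing $S$, with $TM\oplus\ell=TZ$ along $S$. The twistor projections identify its germs with the $M_p$. Compatible germs along a closed set extend to a neighbourhood. After shrinking $M$, we therefore get a quaternionic structure on $M$ and a local biholomorphism from a neighbourhood of $S$ in $Z$ to its twistor space. This map embeds $S$, so it is injective on a smaller neighbourhood.
\end{proof}

Suppose now that $t:Z\to\C$ is a holomorphic submersion and $S\subset X=t^{-1}(0)$. Call the gluing data {\it adapted} if $E\subset TX$ and $\ell$ has a unit section $u$ with $dt(u)=1$. If $\Theta$ is a holomorphic volume form on the fibres of $t$, put
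\[
\rho=\Theta\Big(\frac{\partial}{\partial z_1},\dots,\frac{\partial}{\partial z_k},\frac{\partial u}{\partial\bar z_1},\dots,\frac{\partial u}{\partial\bar z_k},e_1,\dots,e_{2l}\Big).
\]
Changing the coordinates or the frame multiplies $\rho$ by a positive function.

\begin{proposition}\label{adapted}
Adapted data give a hypercomplex structure on $X$ near $S$, with $I$ the given complex structure, $S$ totally complex, and $t$ the twistor coordinate. If $l>0$ and $\rho>0$, it can be chosen so that $\Theta|_X$ is parallel.
\end{proposition}
\begin{proof}
Precompose $\exp$ with the local inverse of $v\mapsto v+(t(\exp v)-dt(v))u$. Then $t\circ\exp=dt$, and so $t\circ\phi=\zeta$. Hence $t$ extends to a map $Z_p\to\C P^1$ as in Section \ref{tw}. Taking $M=X$ proves the first claim.

Write $\phi^*\Theta=g\Theta_0$, where $\Theta_0=\zeta^k\rho(z,w)\,dz\wedge dw\wedge dy$. The function $g$ is holomorphic near $c(\zeta)$ for small $\zeta\neq0$, and $g=1+O(\zeta)$ on $y=0$. Following J.~Moser \cite{Mos}, we remove $g$ by a change of variables. Put
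\[
G(z,w,y,\zeta)=(z,w,ry,\zeta),\qquad r^{2l}=2l\int_0^1\tau^{2l-1}g(z,w,\tau y,\zeta)\,d\tau,
\]
with the root $r$ close to $1$. The Jacobian of $G$ is $r^{2l}+\frac1{2l}\,y\cdot\partial_y(r^{2l})=g$. We now glue by $\phi\circ G^{-1}$, which pulls $\Theta$ back to $\Theta_0$. On $y=0$ the function $r$ extends to $\zeta=0$ with value $1$, so the normal bundle is unchanged. The map $G$ is independent of coordinates and frames, so the germs still patch.

Since $\rho$ is real on $S$, formula \eqref{sigma} gives
\begin{equation}\label{real}
\overline{\sigma^*\Theta_0}=\zeta^{-2n}\Theta_0 .
\end{equation}
Therefore $\Theta$ extends to a holomorphic section of $K_{Z_p/\C P^1}(2n)$, and $\Theta|_X$ is parallel.
\end{proof}

\subsection{The obstructions are topological}
Let $S$ be a closed complex submanifold of a complex manifold $X$ of dimension $2n$. A {\it formal structure} along $S$ is a continuous anti-linear map $J_0$ on $TX|_S$ with $J_0^2=-1$ and $J_0(TS)\cap TS=0$. One exists exactly when the normal bundle is topologically $\overline{TS}\oplus E$ with $E$ a quaternionic bundle.

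\begin{theorem}\label{hc}
The complex structure of $X$ extends near $S$ to a hypercomplex structure with $S$ totally complex if and only if there is a formal structure along $S$. In that case, every holomorphic submersion $t:Z\to\C$ with zero fibre $X$ is, near $S$, the twistor family of such a structure.

Suppose that $\dim_\C S<n$ and that $\Theta$ is a holomorphic volume form on $X$. There is such a structure with $\Theta$ parallel if and only if there is a formal structure for which $\Theta$ is positive on the bases $(v_1,J_0v_1,\dots,v_n,J_0v_n)$.
\end{theorem}
\begin{proof}
The conditions are necessary. For the last one, note that a parallel form has locally constant phase on such bases, and that this phase can be removed by rotating $J$.

Conversely, the vectors with $dt=1$ form a holomorphic affine subbundle of $TZ|_S/TS$, modelled on the normal bundle $N$ of $S$ in $X$. A formal structure gives an injection $\overline{TS}\to N$ with quaternionic cokernel. Lemma \ref{gromov} deforms this injection to $\db s$ with $s$ real-analytic. We carry the quaternionic structure of the cokernel along the homotopy and make it real-analytic. Lift $s$ and the cokernel real-analytically to $u$ and $E$. These are adapted data, and Proposition \ref{adapted} applies.

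For the last claim take $Z=X\times\C$. The homotopy shows that the phase of $\rho$ is null-homotopic, so it equals $e^{i\alpha}$ for a real-analytic real function $\alpha$. Replacing $J_u$ by $e^{-i\alpha/l}J_u$ multiplies each $e_j$ by $e^{-i\alpha/2l}$, and so makes $\rho$ positive. We apply Proposition \ref{adapted} again.
\end{proof}

\begin{theorem}\label{quat}
Let $S$ be a closed complex submanifold, with normal bundle $V$, of a complex manifold $Z$ of dimension $2n+1$. A neighbourhood of $S$ is an open subset of a twistor space, with $S$ the lift of a totally complex submanifold, if and only if topologically
\[
V\cong\ell\oplus(\ell\otimes\overline{TS})\oplus E
\]
for a line bundle $\ell$ and an $\ell$-quaternionic bundle $E$.
\end{theorem}
\begin{proof}
In a twistor space, the vertical line $\ell$ at $I$ consists of the imaginary quaternions $J$ that anti-commute with $I$. The map $J\otimes v\mapsto Jv$ and a quaternionic complement of $TS+J(TS)$ give the splitting.

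Conversely, the vertical tangent space of $\mathbb P(V)$ at $\ell$ is $\operatorname{Hom}(\ell,V/\ell)$. So the splitting gives a pair to which Lemma \ref{gromov} applies. We obtain a real-analytic line subbundle $\ell\subset V$ for which $\db$ induces an injection $\ell\otimes\overline{TS}\to V/\ell$. By homotopy invariance its cokernel is $\ell$-quaternionic. Lifting to $TZ|_S$ gives gluing data.
\end{proof}

\subsection{Vector bundles}\label{vb}
Let $N\to S$ be holomorphic of rank $n=\dim_\C S$. Suppose that $\theta:\Lambda^nN\to K_S$ is a holomorphic isomorphism. Call a local holomorphic frame {\it unimodular} if $\theta$ sends its exterior product to $dz_1\wedge\dots\wedge dz_n$. For $\omega\in\Omega^{0,1}(N)$ with matrix $(\omega_{i\bar j})$ in such a frame, put
\[
\vol(\omega)=\det(\omega_{i\bar j})\,dV,
\]
where $dV$ is the Euclidean volume form of the coordinates. This is a constant multiple of $\theta(\omega^n)$. If $S$ is compact and $\db\omega=0$, its integral depends only on the class of $\omega$.

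\begin{proposition}\label{linear}
A real-analytic invertible $\db$-closed form $\omega\in\Omega^{0,1}(N)$ gives a hypercomplex structure near the zero section of $N$, with $I$ standard, $S$ totally complex and the scalar circle action rotating. If $\theta$ is given and $\vol(\omega)>0$, the holonomy lies in $SL(n,\HH)$.
\end{proposition}
\begin{proof}
Let $Z$ be the total space of $N\oplus\C u$, with the holomorphic structure defined by $\db u=\omega$. Let $t$ be the coefficient of $u$. Regarded as a vertical vector, $u$ gives adapted data with $E=0$, and we may take $\phi=\zeta u(z,w)$. Scalar multiplication by $\tau\in S^1$ becomes $\zeta\mapsto\tau\zeta$. This commutes with $\sigma$, so the action is rotating.

The isomorphism $\theta$ gives a volume form $\Theta$ on the fibres of $t$, with $\rho=\det(\omega_{i\bar j})$. Here $\phi^*\Theta=\zeta^n\rho\,dz\wedge dw$ exactly. If $\rho>0$, then \eqref{real} shows that $\Theta$ is parallel.
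\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
A Hermitian metric gives an isomorphism $\overline{TS}\to T^*S$. By Lemma \ref{gromov} there is a real-analytic $(1,0)$-form $s$ with $\db s$ invertible. Apply Propositions \ref{conn} and \ref{linear} to $\omega=\db s$.
\end{proof}

\section{Parallel volume forms}\label{volume}

In this section $S$ is compact and connected, of complex dimension $n$.

\begin{theorem}\label{sl}
For a holomorphic bundle $N\to S$ of rank $n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is a totally complex submanifold, with normal bundle $N$, of a hypercomplex manifold with holonomy in $SL(n,\HH)$.
\item[(ii)] A neighbourhood of the zero section of $N$ has such a structure, with $I$ standard and the scalar circle action rotating.
\item[(iii)] There are a holomorphic isomorphism $\theta:\Lambda^nN\to K_S$, a continuous isomorphism $\omega_0:\overline{TS}\to N$ with $\vol(\omega_0)>0$, and a class $a\in H^1(S,N)$ with $\int_S\theta(a^n)\neq0$.
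\end{enumerate}
\end{theorem}

By Proposition \ref{linear}, the task is to find a real-analytic representative $\omega$ of a multiple of $a$ with $\vol(\omega)>0$. We fix $\theta$, and real-analytic Hermitian metrics on $S$ and $N$.

\subsection{Small errors}
\begin{lemma}\label{ift}
There are $c,p>0$ with the following property. Let $\omega$ be smooth, invertible and $\db$-closed, with $\|\omega\|_{C^2},\|\omega^{-1}\|_{C^0}\le\Lambda$, where $\Lambda\geq1$. Let $e$ be a smooth $(n,n)$-form with $\int e=0$ and $\|e\|_{C^1}\le c\Lambda^{-p}$. Then $\vol(\omega+\db\xi)=\vol(\omega)+e$ for a smooth section $\xi$ of $N$, which is real-analytic if $\omega$ and $e$ are.
\end{lemma}
\begin{proof}
We have $\vol(\omega+\db\xi)=\vol(\omega)+\db(A\xi)+q(\db\xi)$. Here $A\xi$ is a constant multiple of $\theta(\xi\wedge\omega^{n-1})$, and $q$ is a polynomial with no constant or linear term. The map $A:N\to\Lambda^{n,n-1}$ is a bundle isomorphism. With $\xi=A^{-1}\db^*\varphi$ the equation becomes
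\[
\db\db^*\varphi=e-q(\db A^{-1}\db^*\varphi),
\]
and the right side always has integral zero. On such forms the Laplacian has a bounded right inverse $C^{0,1/2}\to C^{2,1/2}$.

On the ball of radius $s\le1$ in $C^{2,1/2}$, the nonlinear term has Lipschitz constant at most $C\Lambda^{p'}s$, for fixed $C$ and $p'$. For suitable $c$ and $p$, the contraction principle gives a solution so small that the equation is elliptic at it. Smoothness and analyticity follow from elliptic regularity \cite{Mor}.
\end{proof}

\subsection{A spiral of large amplitude}\label{spiral}
Let $n\geq2$, and let $v_2,\dots,v_n$ be holomorphic functions on a polydisc $G\subset\C^n$. Fix $j\geq2$ and put
\[
Y=\frac{\partial}{\partial\bar z_1}+\sum_{i\ge2}v_i\frac{\partial}{\partial\bar z_i},\qquad Y'=\frac{\partial}{\partial\bar z_j},\qquad\{F,W\}=YF\,Y'W-Y'F\,YW .
\]
The fields $Y$ and $Y'$ commute, so
\begin{equation}\label{div}
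\{U,W\}=Y(U\,Y'W)-Y'(U\,YW).
\end{equation}

Let $P(x,s)$ be smooth on $G\times\C$ and entire in $s$, with $Y'P=0$. On functions of $(x,s)$, the fields act with $s$ fixed. Put $Q=\int_0^sYP\,ds$. We write $P[W]$ for the function $x\mapsto P(x,W(x))$. The chain rule gives
\begin{equation}\label{PQ}
\{P[W],W\}=(\partial_sQ)[W]\,Y'W=Y'(Q[W]).
\end{equation}

\begin{lemma}\label{gadget}
Let $W_0$ be smooth with $Y'W_0$ nowhere zero, and put $F_0=P[W_0]$. Let $\gamma\in C_c^\infty(G)$ be such that $g=\{F_0,W_0\}+Y'\gamma$ is nowhere zero. Fix $\eta>0$ and $m\in\mathbb N$. For small $\ep>0$ there are smooth functions $F,W,r$, equal to $F_0,W_0,0$ outside a fixed compact set, such that $r$ is real, $|r|<\eta$, and
\[
\|\{F,W\}-g-r\|_{C^1}=O(\ep^m),\qquad\|F-F_0\|_{C^3}+\|W-W_0\|_{C^3}=O(\ep^{-4}).
\]
\end{lemma}
\begin{proof}
Consider derivatives by $\ep\partial_{z_1}$, $\ep\partial_{\bar z_1}$, and by $\partial_{z_i},\partial_{\bar z_i}$ for $i\ge2$. Let $\mathcal S_d$ be the class of $\ep$-dependent functions all of whose iterated derivatives of this kind are $O(\ep^d|\log\ep|^C)$ on compact sets. The exponent $C$ may depend on the derivative. Both $\ep Y$ and $Y'$ preserve $\mathcal S_d$.

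Choose $\chi_1,\chi_2\in C_c^\infty(G,[0,1])$ with $\chi_1=1$ near $\operatorname{supp}\gamma$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. For a large constant $R$, independent of $\ep$, put
\[
\vartheta=(z_1+\bar z_1)/\ep,\qquad b=R\,\ep^{1-\chi_1}e^{i\vartheta},\qquad W=W_0+\chi_2b .
\]
Then $W\in\mathcal S_0$ and $\ep Yb-ib\in\mathcal S_1$. Also $Y'b=\lambda b$, where $\lambda=-(\log\ep)Y'\chi_1$.

Set $\tau=i\gamma\,Y'W_0/R$. Writing $\beta=s-W_0(x)$, define functions of $(x,s)$ by
\[
U_0=\frac{Q(x,s)-Q[W_0]-\gamma}{i\beta},\qquad T_0=\frac{R\tau}{\beta}+\frac{\bar\tau\beta}{R}.
\]
The poles cancel in $U_0(Y'W_0+\lambda\beta)-T_0$, so this function is smooth and entire in $s$. A cut-off and the Cauchy transform in $z_j$ give a smooth function $h(x,s)$, entire in $s$ and affine in $\log\ep$, with
\[
Y'h=U_0(Y'W_0+\lambda\beta)-T_0\qquad\text{for $x$ near }\operatorname{supp}\chi_2 .
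\]
Put $H=\chi_2h[W]$ and $T=\tau e^{-i\vartheta}+\bar\tau e^{i\vartheta}$, and define
\[
U=\begin{cases}(U_0+\partial_sh)[W]&\text{on the interior of }\{\chi_2=1\},\\ Y'H/Y'W&\text{off }\operatorname{supp}\chi_1.\end{cases}
\]
On the second set $W-W_0\in\mathcal S_1$, so $Y'W\ne0$ for small $\ep$. On both sets
\[
U\,Y'W=Y'H+T ,
\]
and so the definitions agree. Since $|b|=R$ near $\operatorname{supp}\gamma$, we have $U\in\mathcal S_0$.

Let $F=P[W]+\ep U$. By \eqref{div} and \eqref{PQ},
\[
\{F,W\}=Y'\Gamma+\ep YT,\qquad\Gamma=Q[W]-\ep U\,YW+\ep YH .
\]
On the first set,
\[
\Gamma=Q[W]-U_0[W]\,\ep YW+\ep(Yh)[W]\equiv Q[W]-ib\,U_0[W]=Q[W_0]+\gamma\pmod{\mathcal S_1}.
\]
On the second set $\gamma=0$, and $W-W_0$, $\ep YW$ and $\ep YH$ all lie in $\mathcal S_1$. So $\Gamma\equiv Q[W_0]+\gamma$ there too. Next,
\[
\ep YT=r+\ep(e^{-i\vartheta}Y\tau+e^{i\vartheta}Y\bar\tau),\qquad r=2\im(\tau e^{-i\vartheta}).
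\]
We fix $R$ so large that $|r|<\min(\eta,|g|/2)$. For a function $f$ we have $\ep Y(fe^{\pm i\vartheta})=(\pm if+\ep Yf)e^{\pm i\vartheta}$. A finite geometric series therefore writes $\ep YT-r$ as $\ep Ye_1$ modulo $\mathcal S_{m+2}$, with $e_1\in\mathcal S_1$. We have obtained
\begin{equation}\label{newton}
\{F,W\}=g+r+\ep Ye_1+Y'e_2+e_0,\qquad e_1,e_2\in\mathcal S_d,\quad e_0\in\mathcal S_{m+2},
\end{equation}
with $d=1$ and with all $e_i$ supported in $\operatorname{supp}\chi_2$.

We improve \eqref{newton} by Newton's method, keeping $F=P[W]+\ep U$. Solve
\[
\begin{pmatrix}Y'W&-Y'U\\-\ep YW&(\partial_sQ)[W]+\ep YU\end{pmatrix}
\begin{pmatrix}\dot U\\ \dot W\end{pmatrix}=-\begin{pmatrix}e_1\\e_2\end{pmatrix}.
\]
The entries lie in $\mathcal S_0$. The determinant is $\{F,W\}$, which is bounded away from zero on $\operatorname{supp}\chi_2$. Hence $\dot U,\dot W\in\mathcal S_d$, with support in $\operatorname{supp}\chi_2$. By \eqref{div} and \eqref{PQ}, the pair $(U+\dot U,W+\dot W)$ satisfies \eqref{newton} with $e_1,e_2$ replaced by
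\[
\dot U\,Y'\dot W,\qquad Q[W+\dot W]-Q[W]-(\partial_sQ)[W]\dot W-\ep\dot U\,Y\dot W .
\]
These lie in $\mathcal S_{2d}$. After finitely many steps $d\ge m+2$, while $F,W\in\mathcal S_0$. This gives both estimates.
\end{proof}

\subsection{Changing the volume form in a ball}
Let $B\Subset B^+$ be concentric coordinate balls, with the coordinates and a unimodular frame defined near $\overline{B^+}$. Let $\mathcal E(B)$ be the space of functions $\sum_i\partial\gamma_i/\partial\bar z_i$ with $\gamma_i\in C_c^\infty(B)$.

\begin{proposition}\label{step}
Let $n\geq2$ and let $\omega$ be smooth, invertible and $\db$-closed. Let $f\in\mathcal E(B)$ be such that $\vol(\omega)+f\,dV$ is nowhere zero. Then the class of $\omega$ contains a smooth form $\omega'$ such that $\vol(\omega')-\vol(\omega)-f\,dV$ is real and arbitrarily small in $C^0$.
\end{proposition}
\begin{proof}
Near $\overline{B^+}$ write $\omega=\db\Phi$, with $\Phi=(\Phi_1,\dots,\Phi_n)$, and put $g=\det\db\Phi+f$. We keep the target $g$ fixed and modify $\Phi$. A modification supported in $B$ changes $\det\db\Phi$, and hence $f$, by an element of $\mathcal E(B)$.

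{\it Step 1: choosing the frame.} By a $C^1$-small modification we make $\Phi$ real affine near the centre. After subtracting a holomorphic map and applying a constant unimodular matrix, we have $\Phi=(c\bar z_1,\bar z_2,\dots,\bar z_n)$ there. Let $Y_i$ be the commuting $(0,1)$ fields dual to the $\db\Phi_i$. For holomorphic polynomials $v_2,\dots,v_n$ of degree at most $4n$, consider
\[
L_v=Y_1+c^{-1}\sum_{j\geq2}v_jY_j .
\]
We claim that $L_v$ is bracket generating near $\overline{B^+}$ for almost all $v$. The field $\bar L_v$ annihilates anti-holomorphic functions. By induction, for $d\ge2$,
\[
(\operatorname{ad}\bar L_v)^dL_v=c^{-1}\sum_j(\partial^dv_j)(\bar L_v,\dots,\bar L_v)\,Y_j+\text{terms depending on the $(d-1)$-jet of }v .
\]
Take the real parts of these vectors for $2\le d\le4n$, modulo $\re L_v$ and $\im L_v$. They form a real $(2n-2)\times(4n-1)$ matrix. The formula is triangular in the jets of $v$, so at each point this matrix depends submersively on $v$. Matrices of rank less than $2n-2$ form a finite union of submanifolds of codimension at least $2n+2$. The claim follows from Sard's theorem.

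Fix such a $v$ and change the frame by $\Phi_j\mapsto\Phi_j-c^{-1}v_j\Phi_1$ for $j\geq2$. In the new frame $Y_1=L_v$. Near the centre we have
\[
\Phi_j=w_j:=\bar z_j-v_j\bar z_1,\qquad Y_j=\partial/\partial\bar z_j\qquad(j\geq2).
\]
Choose polydiscs $G_2,\dots,G_n$ with disjoint closures in that region. On $G_j$ we use the notation of Section \ref{spiral}, so that $Yw_j=0$ and $Y'w_j=1$. If only $\Phi_1$ and $\Phi_j$ are altered on $G_j$, then $\det\db\Phi=\{\Phi_1,\Phi_j\}$ there.

Adding $u$ to $\Phi_1$ changes $\det\db\Phi$ by exactly
\[
Lu=\det\db(u,\Phi_2,\dots,\Phi_n).
\]
The vector field $L$ is divergence free. It is a nowhere zero multiple of $Y_1$, and it equals $Y$ on each $G_j$.

{\it Step 2: imaginary parts.} Let $\Omega\subset B^+$ be open and connected, and let $\Sigma\subset\Omega$ be compact. We claim that there are $m_0$ and $C$ such that every smooth real function $e$ supported in $\Sigma$ with $\int e\,dV=0$ can be written as
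\begin{equation}\label{H}
e=\im Lu,\qquad u\in C_c^\infty(\Omega),\quad\|Lu\|_{C^0}\le C\|e\|_{C^{m_0}} .
\end{equation}
Indeed, by the Poincar\'e lemma with compact supports, $e$ is the divergence of a vector field supported in a fixed compact subset of $\Omega$. This field can be chosen to depend linearly and continuously on $e$. Write it as $\sum f_\alpha X_\alpha$, where the $X_\alpha$ are iterated brackets of $X_1=\re L$ and $X_2=\im L$. The brackets are divergence free, so $e=\sum X_\alpha f_\alpha$. Expanding them gives $e=X_2u_1+X_1u_2=\im L(u_1+iu_2)$, as claimed. The constants are uniform under $C^\infty$-small changes of $\Phi_2,\dots,\Phi_n$.

{\it Step 3: moving the error into the polydiscs.} Let $h$ be a distribution on $B$ which annihilates
\[
\mathcal E_0=L\,C_c^\infty(B)+\sum_{j\ge2}\partial_{\bar z_j}C_c^\infty(G_j).
\]
Then $Y_1h=0$ on $B$, and $Y_jh=0$ on $G_j$. The fields commute, so $Y_1(Y_jh)=0$. The field $Y_1$ has the independent first integrals $z_1,\dots,z_n,\Phi_2,\dots,\Phi_n$. By Section \ref{uc}, $Y_jh=0$ on all of $B$. Thus $h$ is holomorphic, and it annihilates $\mathcal E(B)$.

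By the Hahn--Banach theorem, $f$ lies in the closure of $\mathcal E_0$ in every $C^m$ norm. So
\[
f=Lu+\sum_{j\geq2}\partial_{\bar z_j}\gamma_j+e,\qquad\gamma_j\in C_c^\infty(G_j),
\]
where $e$ has integral zero and is as small as we wish. Apply \eqref{H} to $\im e$, with $\Sigma=\overline B$ and $\Omega=B^+$. After changing $u$, we may assume that $e$ is real and small in $C^0$. Replace $\Phi_1$ by $F=\Phi_1+u$. Then
\begin{equation}\label{localized}
\det\db\Phi+\sum_{j\geq2}\partial_{\bar z_j}\gamma_j=g_1,
\end{equation}
where $g_1-g$ is real and small. In particular $g_1$ is nowhere zero.

{\it Step 4: making $\Phi_1$ an entire function of $\Phi_j$.} We work on $G_j$ and write $w=w_j$. Extend $F$ from a neighbourhood of $\overline{G_j}$ to a compactly supported function on $\C^n=\R^{2n}$. Let $\kappa$ be a compactly supported cut-off equal to $1$ near $0$, and define $\mu(\xi)$ by $Y'e^{ix\cdot\xi}=\mu(\xi)e^{ix\cdot\xi}$. For small $\delta>0$ put
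\[
P(x,s)=(2\pi)^{-2n}\int e^{ix\cdot\xi+(s-w(x))\mu(\xi)}\kappa(\delta\xi)\hat F(\xi)\,d\xi .
\]
This function is entire in $s$, and $Y'P=0$. Each of its derivatives is bounded on $|s-w|\le\delta$, uniformly in $\delta$. The difference $\nu=P[w]-F$ is $O(\delta^\infty)$, by which we mean smaller than any power of $\delta$ in every $C^m$ norm. The Cauchy transform gives $\alpha=O(\delta^\infty)$ with $Y'\alpha=-Y\nu$ on $G_j$.

Choose a polydisc $G_j'\Subset G_j$ containing $\operatorname{supp}\gamma_j$. Choose $\psi_0\in C_c^\infty(G_j')$ equal to $1$ near $\operatorname{supp}\gamma_j$, and $\psi_1\in C_c^\infty(G_j)$ equal to $1$ near $\overline{G_j'}$. On the support of $\psi_1-\psi_0$ we have $(\partial_sQ)[w]=YF+Y\nu=g_1+O(\delta^\infty)$. By the inverse function theorem, the equation
\[
Q[W_0]-Q[w]=(\psi_1-\psi_0)\alpha
\]
has a smooth solution $W_0=w+O(\delta^\infty)$, equal to $w$ off that support. Replace $(\Phi_1,\Phi_j)$ by $(P[W_0]-(1-\psi_1)\nu,\,W_0)$. This change is $O(\delta^\infty)$ and is supported in $G_j$. Near $\overline{G_j'}$ we now have $\Phi_1=P[W_0]$, and \eqref{PQ} gives
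\[
\det\db\Phi=YF+Y\nu+Y'\big((1-\psi_0)\alpha\big)=g_1-Y'(\gamma_j+\psi_0\alpha).
\]

Do this for every $j$, and replace $\gamma_j$ by $\gamma_j+\psi_0\alpha$. Then \eqref{localized} holds up to an error which is $O(\delta^\infty)$ and has integral zero. The error is supported in a fixed compact subset of the connected set $\Omega=B^+\setminus\bigcup\overline{G_j'}$. Using \eqref{H} for the new $\Phi_2,\dots,\Phi_n$, we change $\Phi_1$ inside $\Omega$ so that the error becomes real and small. We absorb it in $g_1$.

{\it Step 5: conclusion.} Apply Lemma \ref{gadget} in each $G_j'$, with small $\eta$. We get forms $\omega_\ep$ in the class of $\omega$ with
\[
\vol(\omega_\ep)=\Psi+r_\ep+e_\ep .
\]
Here $\Psi$ is the target form in the statement, $r_\ep$ is real and uniformly small, and $\|e_\ep\|_{C^1}=O(\ep^m)$. The number $\int e_\ep=-\int r_\ep$ is real. Moving a real multiple of a fixed volume form from $e_\ep$ to $r_\ep$, we may assume that it is zero.

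We have $\|\omega_\ep\|_{C^2}=O(\ep^{-4})$. Since $\vol(\omega_\ep)$ is bounded away from zero, we also have $\|\omega_\ep^{-1}\|_{C^0}=O(\ep^{-4n})$. Choose $m>4np$ and then $\ep$ small. Lemma \ref{ift} removes $e_\ep$.
\end{proof}

\subsection{The global problem}
\begin{proof}[Proof of Theorem \ref{sl}]
Clearly (ii) implies (i). Assume (i), and let $\Theta$ be a parallel holomorphic volume form. Along $S$ it defines an isomorphism $\theta$. Regard $J$ as a $(0,1)$-form with values in the holomorphic tangent bundle. It is parallel for a torsion-free complex connection, so it is $\db$-closed. Restricting it to $S$ and projecting to $N$ gives an invertible $\db$-closed form $\omega$. The form $\Theta$ has constant phase on the bases $(v_1,\dots,v_n,Jv_1,\dots,Jv_n)$. After multiplying $\Theta$ by a constant we therefore have $\vol(\omega)>0$. So (iii) holds with $\omega_0=\omega$ and $a=[\omega]$.

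Assume (iii), and rescale $a$ so that its representatives satisfy $\int\vol(\omega)=1$. Fix a positive volume form $\Psi$ with $\int\Psi=1$. If $n=1$, then $a$ has a representative with $\vol(\omega)=\Psi$, since $H^1(S,K_S)=\C$.

Let $n\geq2$. The class $a$ defines a holomorphic affine bundle modelled on $N$, and its representatives are the forms $\db s$ for sections $s$ of that bundle. By Lemma \ref{gromov}, some representative $\omega$ is homotopic to $\omega_0$ through isomorphisms. Hence $\vol(\omega)=e^{\varphi}\Psi$ for a smooth complex function $\varphi$. The entire function $c(\tau)=\int e^{\tau\varphi}\Psi$ equals $1$ at $0$ and at $1$. Choose a path from $1$ to $0$ in $\C$ that avoids its zeros. Along this path the forms
\[
\Psi_\tau=e^{\tau\varphi}\Psi/c(\tau)
\]
are nowhere zero, have integral $1$, and join $\vol(\omega)$ to $\Psi$.

By Hodge theory, two nearby forms on the path differ by $\db$ of a $C^1$-small form. Split these primitives by a fixed partition of unity subordinate to coordinate balls. We obtain a finite chain of nowhere zero forms from $\vol(\omega)$ to $\Psi$, with each consecutive difference in some $\mathcal E(B)\,dV$. Apply Proposition \ref{step} along the chain. Choose the real errors so that the sum of their sizes is less than the minimum modulus of every form in the chain. Each step is then permitted. We end with a smooth $\omega\in a$ for which $\vol(\omega)$ is real and positive.

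Finally, for any $n$, write $\omega=\omega_a+\db\xi$ with $\omega_a$ harmonic, and hence real-analytic. Approximate $\xi$ in $C^3$ by a real-analytic section. Approximate $\vol(\omega)$ in $C^1$ by a positive real-analytic form $\Psi'$ of integral $1$. Lemma \ref{ift} gives a real-analytic representative of $a$ with volume form $\Psi'$. Proposition \ref{linear} now gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Take $N=T^*S$. Every $\theta$ is a constant multiple of the identity, and for the identity a Hermitian metric provides $\omega_0$. Since $H^1(S,N)=H^{1,1}_{\db}(S)$, the result follows from Theorem \ref{sl}.
\end{proof}

\subsection{Some examples}
The condition in Theorem \ref{main}(c) holds whenever some holomorphic line bundle has $c_1^n\ne0$. This includes every compact complex manifold with $c_1(S)^n\neq0$. It also includes the blow-up at one point of any compact complex manifold of dimension $n\geq2$, because the exceptional divisor has top self-intersection $\pm1$. If such an $S$ is not K\"ahler, then no neighbourhood of the zero section of $T^*S$ has a K\"ahler metric. Nevertheless, one of them is hypercomplex with holonomy in $SL(n,\HH)$.

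The standard Hopf manifold $S=(\C^n\setminus0)/\langle2\rangle$, with $n\geq2$, has $H^{1,1}_{\db}(S)=0$ (see \cite{Bor}). Its cotangent bundle is hypercomplex near the zero section. However, no such structure with $S$ totally complex has holonomy in $SL(n,\HH)$, although the canonical volume form satisfies the topological condition of Theorem \ref{hc}. So the restriction $\dim_\C S<n$ in that theorem cannot be dropped.

\subsection{Summary and further directions}
The complex manifolds that arise in the hypercomplex Feix--Kaledin construction, and hence in the generalized one, are all complex manifolds. For the cotangent bundle of a compact manifold, holonomy in $SL(n,\HH)$ requires one cohomological condition, and holonomy in $Sp(n)$ requires a K\"ahler metric.

Our structures are defined near $S$ and are far from unique. We have not determined their exact holonomy groups. The proof of Theorem \ref{sl} makes $\vol(\omega)$ positive and $C^0$-close to a given volume form, and we do not know whether it can be prescribed exactly. Finally, \cite{BW} shows that symmetries of the initial data extend to the quaternionic manifold. It is natural to ask which compact groups of biholomorphisms of $S$ preserve some K\"ahlerian connection.

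\end{document}
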